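# Mixed Hodge polynomials and E-series of character varieties of real curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baird and Wong computed the E-polynomials of the twisted character varieties of a real curve, and asked for an analogous formula for the mixed Hodge polynomials. We extend their theorem, in every rank, to any number of conjugate pairs of punctures with arbitrary semisimple monodromy. In rank two we compute the full mixed Hodge polynomial of every component of their variety. The answer shows that no formula of Hausel–Rodriguez-Villegas shape can hold for all real curves.

## 1. Introduction

Let $(\Sigma,\tau)$ be a real curve of genus $g$ whose real locus has $r$ circles, and put $s=g+1-r$. The curve is *dividing* if $\Sigma/\tau$ is orientable. Given conjugacy classes $C_1,\dots,C_p\subset GL_n(\mathbb C)$ and $w\in\{\pm1\}^r$, let $\mathcal R_{C,w}$ be the variety of invertible matrices $(A_i,B_i)_{i\le r}$, $(X_j)_{j\le s}$, $(M_j)_{j\le p}$ with

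$$B_i=B_i^T,\quad A_iB_iA_i^T=B_i,\quad \det A_i=w_i,\quad M_j\in C_j,\quad \prod A_i\cdot\Pi(X)\cdot\prod M_j=1 .$$

Here $\Pi(X)=\prod[X_{2j-1},X_{2j}]$ for a dividing curve, and $\Pi(X)=\prod X_j(X_j^T)^{-1}$ otherwise. The group $GL_n$ acts by congruence on the $B_i$, and also on the $X_j$ in the non-dividing case. It acts by conjugation on the other matrices.

Take $r\ge1$, $p=1$, $C_1=\{\xi^{-1}\}$ with $\xi$ a primitive $2n$-th root of unity, and $\prod w_i=-1$. The quotients $\mathcal M^\tau_{n,w}$ are then the components of the smooth variety $\mathcal M_n^\tau$ of [BW].

### Previous results

- Baird and Wong [BW, Theorem 1.1 and §11] computed $E(\mathcal M^\tau_n)$ and $E(\mathcal M^\tau_{n,w})$. In §1.2.2 they ask for the mixed Hodge polynomial, noting that the rational cohomology is not understood for $n>1$.
- Letellier and Rodriguez-Villegas [LR] computed the E-series for $r=0$ and generic classes. Scognamiglio [Sc1] disproved the proposed mixed Hodge refinement. He also computed non-generic E-series for surfaces without real structure [Sc2].
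- Baird computed the mod 2 Betti numbers of $\mathcal M_n^\tau$, first for $n=2$ [B2] and then for all $n$ [B3]. For the compact moduli space of real rank two *vector* bundles, he computed the rational cohomology in most cases [B1].

To my knowledge, even the rational Betti numbers of $\mathcal M_2^\tau$ have not previously been determined in general genus.

### All ranks and arbitrary semisimple monodromy

Let $r\ge0$ and $p\ge1$. For each $j\le p$ fix finitely many distinct numbers $c_{jb}\in\mathbb C^*$. An array $\mathbf m=(m_{jb})$ with $\sum_b m_{jb}=n$ for every $j$ defines semisimple classes $C_j$, in which $c_{jb}$ has multiplicity $m_{jb}$. The E-series of the quotient stack is $E_{\mathbf m,w}=E(\mathcal R_{C,w})/E(GL_n)$.

We use variables $q$, $z_{jb}$ and $\epsilon_1,\dots,\epsilon_r$, with $\epsilon_i^2=1$. Let $\Psi_k$ raise all of them to the $k$-th power. Put $\operatorname{Exp}f=\exp\sum_k\Psi_k(f)/k$, with inverse $\operatorname{Log}$. Write $\epsilon^w=\prod_{w_i=-1}\epsilon_i$ and

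$$c(\epsilon^wz^{\mathbf m})=\prod w_i\prod c_{jb}^{m_{jb}}.$$

Let $[f]_{c=1}$ be the part of $f$ supported on monomials with $c=1$.

For a partition $\lambda=(1^{s_1}2^{s_2}\cdots)$, let $\mathsf a^+_\lambda=\prod(s_i+1)$. Let $\mathsf a^-_\lambda$ be $1$ if all $s_i$ are even and $0$ otherwise. Put

$$b_\lambda^\pm=\tfrac12(\mathsf a_\lambda^+\pm \mathsf a^-_\lambda),\qquad \mathcal H_\lambda=q^{-\sum(i-1)\lambda_i}\prod_{x\in\lambda}(q^{\mathrm{hook}(x)}-1).$$

Let $S_\lambda(z_j)$ be the Schur function $s_{\lambda'}$ with the $k$-th power sum replaced by $\sum_bz_{jb}^k/(q^k-1)$. Define

$$\Omega=\sum_\lambda \mathcal H_\lambda^{\,g-1+p}\prod_{i=1}^r(b^+_\lambda+\epsilon_ib_\lambda^-)\prod_{j=1}^pS_\lambda(z_j),\qquad \nu(\mathbf m)=(g-1+p)\binom n2-\sum_{j,b}\binom{m_{jb}}2 .$$

**Theorem A.** *For every choice of the eigenvalues $c_{jb}$, each $E_{\mathbf m,w}$ is a function of $q=xy$, and*

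$$\sum_{\mathbf m,w}q^{-\nu(\mathbf m)}E_{\mathbf m,w}\,\epsilon^wz^{\mathbf m}=\operatorname{Exp}\Big((q-1)\,[\operatorname{Log}\Omega]_{c=1}\Big).$$

In the setting of [BW], no monomial of positive degree less than $n$ has $c=1$. So $E(\mathcal M_{n,w}^\tau)$ is $q^{(g-1)\binom n2}(q-1)$ times the coefficient of $\epsilon^wz^n$ in $\operatorname{Log}\Omega$. This recovers their E-polynomials. (We pair $\mathsf a_\lambda^\pm$ with the hook polynomial of $\lambda$, as do the examples in [BW, §10].) Theorem A also covers all non-coprime degrees and all semisimple parabolic data at non-real points.

### Mixed Hodge polynomials in rank two

For a space with cohomology of Hodge–Tate type, put

$$P(X)=\sum_{i,j}\dim \mathrm{Gr}^W_{2j}H^i(X,\mathbb Q)\,q^jt^i.$$

For smooth $X$, the compactly supported version is $(qt^2)^{\dim X}P(X;q^{-1},t^{-1})$. Define

$$V_{g,k}=q^{g-1}t^{2g-3}(1+qt)^k\,\frac{2^{k-1}(1+qt)^{g-k}-(1+q)^{k-1}(1+q^2t)^{g-k}}{1-q},$$

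$$\langle a\rangle=\sum_{i=0}^{a-1}(qt)^{2i}\quad(a\ge0),\qquad \langle a\rangle=t^{-1}\sum_{i=a}^{-1}(qt)^{2i}\quad(a<0).$$

**Theorem B.** *Let $r\ge1$, and let $w$ have an odd number $k$ of entries $-1$. The cohomology of $\mathcal M^\tau_{2,w}$ is of Hodge–Tate type, and $P(\mathcal M^\tau_{2,w})=(1+qt)^g\,\bar P$, where $\bar P$ is as follows.*

*(i) If the curve is non-dividing or $k<r$, then*

$$\bar P=(1+q^2t^3)^{g-1}+2^{r-k}V_{g,k}.$$

*(ii) If the curve is dividing and $k=r$, then, with $2h=g+1-r$,*

$$\begin{aligned}\bar P={}&V_{g,r}-q^{g+r-3}t^{2g-3}(1+t)^{r-1}(1+q^2t)^{g-r}\\&+\sum_{i,j}\binom{r-1}{i}\binom{2h}{j}(q^2t^3)^{i+j}\,\langle 3h+r-2-i-2j\rangle .\end{aligned}$$

At $t=-1$ both formulas give the rank two E-polynomial of [BW, §11]. At $q=1$ they give the rational Betti numbers.

For example, when $g=2$ and $r=3$, we get $\bar P(1,t)=1+4t^2+5t^3$ for $k=1$ and $(1+t)^3$ for $k=3$. The mod 2 analogues in [B3] are $1+3t+7t^2+5t^3$ and $(1+t)^3$, consistent with universal coefficients.

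For $r=1$ and even $g\ge4$, the coefficient of $t^2$ in $\bar P$ is $q^2$ for a dividing curve and $0$ otherwise. Neither the E-polynomial nor the mod 2 Betti numbers detect this difference.

**Corollary C.** *For dividing curves with $r=1$ and $g=2,4,6,\dots$, the sequence $P(\mathcal M_2^\tau)$ satisfies no nonzero linear recurrence with constant coefficients in any field containing $\mathbb Q(q,t)$. In particular, it is not a finite sum $\sum_i c_i(q,t)\Lambda_i(q,t)^g$.*

Consider any deformation of the formula of [BW] in which $g$ occurs only as an exponent, as it does in the conjecture of [HRV]. Its rank two term is such a finite sum. So no such deformation computes the mixed Hodge polynomials for all real curves.

I do not determine the mixed Hodge polynomials in rank $n\ge3$.

## 2. Proof of Theorem A

We count points, following [HRV, HLRV, BW]. Work modulo terms of rank greater than a fixed integer. Spread the varieties out over a finitely generated ring containing the $c_{jb}^{\pm1}$. Invert the small primes, the differences $c_{jb}-c_{jb'}$, and the finitely many nonzero numbers $c(M)-1$, for monomials $M$ in this range. Specialize to $\mathbb F_q$ and put $G_n=GL_n(\mathbb F_q)$.

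The irreducible characters $\chi_\Lambda$ of $G_n$ are indexed by partition-valued functions $\Lambda$ on the Frobenius orbits $\theta$ of multiplicative characters, with $\sum d_\theta|\Lambda(\theta)|=n$. Here $d_\theta$ is the size of the orbit, and $\theta$ is evaluated as a character of $\mathbb F^*_{q^{d_\theta}}$. Our convention is that the trivial character has partition $(n)$. Let $\Psi_\theta$ be the substitution

$$q\mapsto q^{d_\theta},\qquad M\mapsto\theta(c(M))M^{d_\theta}\quad\text{for monomials }M=\epsilon^wz^{\mathbf m}.$$

**Degrees and character values.** By Green [Gr],

$$|G_n|/\chi_\Lambda(1)=q^{\binom n2}\prod_\theta\Psi_\theta(\mathcal H_{\Lambda(\theta)}).\tag{1}$$

In terms of Deligne–Lusztig characters,

$$\chi_\Lambda=(-1)^{n-\sum|\Lambda(\theta)|}\sum_{\rho_\theta\vdash|\Lambda(\theta)|}\ \prod_\theta\frac{\chi^{\Lambda(\theta)}_{\rho_\theta}}{z_{\rho_\theta}}\;R_{T_\rho}^{\vartheta}.$$

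Here $\chi^\lambda_\rho$ and $z_\rho$ are the character values and centralizer orders of the symmetric group. The torus $T_\rho$ has a factor $\mathbb F^*_{q^{kd_\theta}}$ for each part $k$ of $\rho_\theta$. On that factor, $\vartheta$ is $\theta$ composed with the norm.

Let $x_{\mathbf m}$ be diagonal, with eigenvalues $c_b$ of multiplicities $m_b$ and centralizer $Z_{\mathbf m}$. The formula for semisimple character values [DL, §7] reads

$$q^{\sum\binom{m_b}2}\,\frac{R_T^\vartheta(x_{\mathbf m})}{|Z_{\mathbf m}|}=\frac{(-1)^{n-\operatorname{rk}_{\mathbb F_q}T}}{|T|}\sum_{x\in T,\ x\sim x_{\mathbf m}}\vartheta(x).$$

Multiply by $z^{\mathbf m}$ and sum over $\mathbf m$. A factor $\mathbb F^*_{q^{kd}}$ of $T_\rho$ contributes $\sum_b\theta(c_b)^kz_b^{kd}/(q^{kd}-1)$. The signs combine to $\prod\operatorname{sgn}(\rho_\theta)$, which transposes the partitions. Hence

$$\sum_{\mathbf m}q^{\sum\binom{m_b}2}\frac{\chi_\Lambda(x_{\mathbf m})}{|Z_{\mathbf m}|}z^{\mathbf m}=\prod_\theta\Psi_\theta\big(S_{\Lambda(\theta)}(z)\big).\tag{2}$$

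**Real circles.** Let $F(A)$ count the invertible symmetric $B$ with $ABA^T=B$. By [BW, §§8–9], in large characteristic

$$\langle F,\chi_\Lambda\rangle=\prod_\theta \mathsf a^{\theta(-1)}_{\Lambda(\theta)}.$$

Choose a character $\eta$ of $\mathbb F_q^*$ with $\eta(-1)=-1$. The part of $F$ supported on $\det=\pm1$ is $F_\pm=\frac12F\cdot(1\pm\eta\circ\det)$. Tensoring with $\eta\circ\det$ multiplies $\theta(-1)$ by $(-1)^{d_\theta}$. Checking at $\epsilon=1$ and at $\epsilon=-1$ gives

$$\langle F_+,\chi_\Lambda\rangle+\epsilon\langle F_-,\chi_\Lambda\rangle=\prod_\theta\Psi_\theta\big(b^+_{\Lambda(\theta)}+\epsilon\, b^-_{\Lambda(\theta)}\big).\tag{3}$$

**The count.** By Gow [Go], the number of solutions of $X(X^T)^{-1}=A$ is $\sum_\chi\chi(A)$. The convolution square of this function counts commutators. So for both types of curve, the Frobenius formula gives

$$\frac{|\mathcal R_{C,w}(\mathbb F_q)|}{|G_n|}=\sum_\chi\Big(\frac{|G_n|}{\chi(1)}\Big)^{g-1+p}\prod_i\langle F_{w_i},\chi\rangle\prod_j\frac{\chi(C_j)}{|Z(C_j)|}.$$

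By (1)–(3), the point-count version of the left side of Theorem A is therefore $\prod_\theta\Psi_\theta(\Omega)$.

A term $v(q)M$ of $\operatorname{Log}\Omega$ contributes the following to the logarithm of this product:

$$\sum_\theta\sum_{k\ge1}\frac{\theta(c(M))^k}{k}\,v(q^{kd_\theta})M^{kd_\theta}=\sum_{N\ge1}\frac{v(q^N)M^N}{N}\sum_{\vartheta:\,\mathbb F_{q^N}^*\to\mathbb C^*}\vartheta(c(M)).$$

The last sum is $q^N-1$ if $c(M)=1$, and $0$ otherwise. This proves the formula for point counts.

Each $|\mathcal R_{C,w}(\mathbb F_q)|$ is thus a rational function of $q$, independent of the specialization. It takes integer values at infinitely many integers, so it is a polynomial. Katz's theorem [HRV, Appendix] identifies it with the E-polynomial. ∎

## 3. The Hausel–Thaddeus rings

The rest of the paper concerns rank two. We shall express the cohomology of $\mathcal M_{2,w}^\tau$ through Koszul complexes built from the rings of this section.

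Fix $h\ge0$. Let $\mathsf A=\mathbb Q[\alpha,\beta]\otimes\Lambda(\psi_1,\dots,\psi_{2h})$, where $\alpha,\psi_j,\beta$ have bidegrees $q^2t^2,q^2t^3,q^2t^4$. We also write $P$ for bigraded Hilbert series. With $\gamma=-2\sum\psi_j\psi_{j+h}$, the primitive decomposition is

$$\mathsf A=\bigoplus_{l=0}^h\Lambda_0^l\otimes\mathbb Q[\alpha,\beta,\gamma]/(\gamma^{h-l+1}).$$

For given $l$, call $(a,b,c)\in\mathbb Z_{\ge0}^3$ *$d$-admissible* if

$$a+3b+3c+2l\ge3h-2+d,\qquad a+2b+2c+l\ge2h-2+d.\tag{4}$$

Put $e=a+3b+2c+l-2h+2-d$. The second inequality says that $e\ge b$. Let $I_d$ be the linear span, over all $l$ and all $d$-admissible triples, of the spaces $\Lambda^l_0\,\rho^e_{a,b,c}$, where

$$\rho^e_{a,b,c}=\sum_{i=0}^{\min(a,b)}(e-i)!\,\frac{\alpha^{a-i}}{(a-i)!}\,\frac{\beta^{b-i}}{(b-i)!}\,\frac{(2\gamma)^{c+i}}{i!}.$$

Let $D$ be an effective divisor on a complex curve of genus $h$. Let $\mathrm{Higgs}_D$ be the moduli space of stable traceless $K(D)$-valued rank two Higgs bundles with fixed determinant of degree one, divided by the 2-torsion of the Jacobian.

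**Theorem (Hausel–Thaddeus [HT, §2]).** *Let $h,d\ge0$, and let $D$ be $d$ times a point. The normalized Künneth components of $c_2(\operatorname{End}\mathbb E)$, for the universal bundle $\mathbb E$, define a surjection $\mathsf A\to H^*(\mathrm{Higgs}_D)$. Its kernel is $\mathbb Q[\alpha,\beta,\gamma]\,I_d$. The component along $H^0$ of the curve is $-\beta$.*

**Lemma 1.** *The space $I_d$ is stable under $\alpha,\beta,\gamma$. Moreover $I_{d+1}\subset I_d$ and $\beta I_d\subset I_{d+2}$.*

*Proof.* Interpret $\rho$ as zero when a lower index is negative. Comparing coefficients gives

$$\begin{aligned}
(e+1)\rho^e_{a,b,c}&=\rho^{e+1}_{a,b,c}+\rho^{e-1}_{a-1,b-1,c+1},\\
(e+1)\alpha\rho^e_{a,b,c}&=(a+1)\rho^{e+1}_{a+1,b,c}-(e-a)\rho^{e-1}_{a,b-1,c+1},\\
(e+1)\beta\rho^e_{a,b,c}&=(b+1)\rho^{e+1}_{a,b+1,c}-(e-b)\rho^{e-1}_{a-1,b,c+1},\\
2\gamma\rho^e_{a,b,c}&=\rho^e_{a,b,c+1}.
\end{aligned}$$

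If $e=b$, the last term of the third identity is omitted, and that identity holds modulo $\gamma^{b+c+1}$. In this case (4) gives $b+c\ge h-l$, so the error annihilates $\Lambda_0^l$.

By (4), the four identities give respectively $I_{d+1}\subset I_d$, $\alpha I_d\subset I_d$, $\beta I_d\subset I_{d+2}$ and $\gamma I_d\subset I_{d+2}$. ∎

Thus $H_d:=\mathsf A/I_d$ is the Hausel–Thaddeus ring. We have commuting maps

$$\mathsf s:H_d\to H_{d-1}\ \text{(the quotient map)},\qquad \mathsf b:H_{d-1}\to H_d\ \text{(multiplication by }\beta).$$

By Lemma 1, **$\mathsf b$ vanishes on $\ker\mathsf s$.**

Put $u=qt^2$ and $N=2h-3+d$, and define

$$\phi_d=\frac{u^N(1+qt)^{2h}}{2(1-q)},\qquad\bar\phi_d=\phi_d(-q,t),\qquad \chi_d=-\frac{u^Nq^{d-1}(1+q^2t)^{2h}}{1-q^2}.$$

The shift operator $(\sigma f)_d=f_{d-1}$ acts on these three sequences by the scalars

$$u^{-1},\qquad -u^{-1},\qquad (qt)^{-2}.\tag{5}$$

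**Lemma 2.** *For $d\ge1$, the series $\kappa_d=P(I_{d-1}/I_d)$ equals $\phi_d+\bar\phi_d+\chi_d$.*

*Proof.* The term of $\rho^e_{a,b,c}$ with the lowest power of $\gamma$ is a nonzero multiple of $\alpha^a\beta^b\gamma^c$. So the non-admissible monomials with $c\le h':=h-l$, tensored with bases of the $\Lambda_0^l$, form a basis of $H_d$. Hence $\kappa_d$ counts those with

$$a+2b+2c+l+\min(0,b+c-h')=N.$$

Put $i=\max(c,h'-b)\in[0,h']$ and $j=l+2i$. Such a basis element has bidegree $q^{2v}t^{2N+j}$, where $v=a+b+2c+l$. For fixed $l$ and $i$ there are two cases.

- If $b+c\ge h'$, then $v=N-b$, with $h'-i\le b\le (N-j)/2$.
- If $b+c<h'$, then $v=N-h'+2i-c$, with $0\le c<i$. Here $a=d-3+l+3(i-c)$ is automatically nonnegative.

Since $d\ge1$, we have $(N+j)/2\le N-h'+i+1$. So $2v$ runs exactly once through the even integers of $[N+j,\ N+d-1+2j)$. Also $\sum_{l+2i=j}\dim\Lambda_0^l=\binom{2h}j$, and $N+d-1$ is even. Summing the geometric series gives the claim. ∎

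**Lemma 3.** *For $d\geq1$, consider the complex $\mathsf b:H_{d-1}\to H_d$, with its source shifted by the bidegree $q^2t^3$. Its cohomology has series*

$$\mathcal B_d=\sum_j\binom{2h}j(q^2t^3)^j\langle3h-2+d-2j\rangle+qt(\phi_d-\bar\phi_d)+t\chi_d .$$

*Proof.* Modulo $\beta$, the element $\rho^e_{a,b,c}$ is a nonzero multiple of $\alpha^{a-b}\gamma^{b+c}$ if $a\ge b$, and is zero otherwise. Hence, for $c\le h-l$, the space $\Lambda_0^l\alpha^a\gamma^c$ dies in $H_d/\beta H_d$ exactly when $(a+c,c,0)$ is admissible. This means $a+2(l+2c)\ge3h-2+d$, since the second inequality of (4) then follows from $c+l\le h$.

Writing $[a]=(1-(qt)^{2a})/(1-q^2t^2)$, the cokernel therefore has series

$$\mathcal C=\sum_j\binom{2h}j(q^2t^3)^j\,[\max(0,3h-2+d-2j)].$$

Let $\tilde{\mathcal C}$ be the same sum without the maximum. The binomial theorem gives

$$\tilde{\mathcal C}=\frac{(1+q^2t^3)^{2h}+t^2(1-q^2)\chi_d}{1-q^2t^2}.$$

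On the other hand, $P(H_d)=P(\mathsf A)-\sum_{d'>d}\kappa_{d'}$. By (5),

$$\mathcal E:=P(H_d)-u^2P(H_{d-1})=\frac{(1+q^2t^3)^{2h}-q^2t^2(1-t^2)\chi_d}{1-q^2t^2}-u(\phi_d-\bar\phi_d).$$

So $\tilde{\mathcal C}-\mathcal E=u(\phi_d-\bar\phi_d)+t^2\chi_d$. The shifted kernel has series $t^{-1}(\mathcal C-\mathcal E)$. Finally, $\mathcal C+t^{-1}(\mathcal C-\tilde{\mathcal C})$ is the sum over $j$ in the statement. ∎

## 4. Parabolic character varieties

Put $G=SL_2(\mathbb C)$ and $\bar G=PGL_2(\mathbb C)$. The cohomology of a quotient stack is rational equivariant cohomology. Sheaf constructions carry mixed Hodge structures by Saito's theory, applied to finite-dimensional approximations of the Borel construction.

### The Springer resolution

Let $\mathcal U\subset G$ be the unipotent cone, which we identify with the nilpotent cone. Let $\pi:\tilde{\mathcal U}\to\mathcal U$ be the resolution that adds an invariant line $\ell$. Let $\delta$ be the skyscraper sheaf at the vertex, and put $y=c_1(\operatorname{Hom}(\ell,\mathbb C^2/\ell))$.

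Pullback and the Gysin map of the exceptional curve give a $\bar G$-equivariant splitting

$$R\pi_*\mathbb Q=\mathbb Q\oplus\delta(-1)[-2].$$

The diagonal entries of multiplication by $y$ lie in $H^2_{\bar G}(\mathcal U)=H^2_{\bar G}(\mathrm{pt})=0$. Also, $y$ is nonzero on the exceptional curve. After rescaling the second summand, we obtain:

**(S1)** The arrow $y:R\pi_*\mathbb Q(-1)[-2]\to R\pi_*\mathbb Q$ has the restriction map $(\mathbb Q\to\delta)(-1)[-2]$ as a direct summand.

Now let a stack $X$ map to $[\mathcal U/\bar G]^m$, and let $\tilde X$ be the pullback of the resolutions. For $S\subset\{1,\dots,m\}$, let $X_S$ be the locus where the coordinates in $S$ lie at the vertex, and put $y_S=\prod_{i\in S}y_i$. Proper base change gives:

**(S2)** $H^*(\tilde X)=\bigoplus_SH^{*-2|S|}(X_S)(-|S|)$. For $f\in H^*(X)$, the class $y_Sf$ is $f|_{X_S}$ in the summand indexed by $S$.

### The cohomology ring

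For $d\geq 1$ and $\lambda\in(\mathbb C^*)^d$, consider tuples $x_1,\dots,x_{2h}\in\bar G$ and $(M_i,\ell_i)\in G\times\mathbb P^1$ with

$$M_i|_{\ell_i}=\lambda_i,\qquad\prod[x_{2j-1},x_{2j}]\prod M_i=-1.$$

The commutators are well defined in $G$. Let $X(\lambda)$ be the quotient stack by $\bar G$. Put $L_i=\operatorname{Hom}(\ell_i,\mathbb C^2/\ell_i)$, and let $\hat X(\lambda)\to X(\lambda)$ be the associated $(\mathbb C^*)^d$-bundle.

In equations of this kind the factors can be reordered, by conjugating one factor by its neighbour. We do so freely.

Call $\lambda$ *generic* if no product $\prod\lambda_i^{\pm1}$ equals $\pm1$. The tuples then have no common eigenline. We use the following standard fact (see the proof of [HLRV, Theorem 2.1.5]).

**(T)** At a solution with no common eigenline, the product map to $G$ is a submersion when the $x_j$ vary freely and the $M_i$ vary in their conjugacy classes.

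Indeed, the cokernel of the differential is dual to the Lie algebra of the common centralizer.

**Proposition 4.** *For generic $\lambda$, the cohomology of $X(\lambda)$ is Hodge–Tate. As a bigraded algebra,*

$$\mathrm{Gr}^WH^*(X(\lambda))\cong R_d:=\bigoplus_{S\subset\{1,\dots,d\}}y_S\,H_{d-|S|},\qquad y_i^2=\beta,$$

*where $y_i=c_1(L_i)$ has bidegree $qt^2$. The Leray spectral sequence of $\hat X(\lambda)\to X(\lambda)$ has no differentials after $d_2$.*

See [LL, Me] for related work on these rings. We derive the form we need from [HT].

*Proof. Step 1: Higgs bundles.* As $D$ varies among effective divisors of degree $d$, the spaces $\mathrm{Higgs}_D$ form a smooth family with a $\mathbb C^*$-action. Limits at $0$ exist, and the fixed locus is proper over the base. The Białynicki-Birula strata are affine bundles over smooth proper families, so the cohomology is locally constant. Hence $H^*(\mathrm{Higgs}_D)=H_d$ for every $D$, with the same generators.

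Take $D=p_1+\dots+p_d$ reduced, and let $\mathcal N_D\subset\mathrm{Higgs}_D$ be the locus of nilpotent residues. It is closed and $\mathbb C^*$-stable, and it contains the zero fibre of the proper Hitchin map. Both spaces have the cohomology of that fibre, so $H^*(\mathcal N_D)=H_d$.

The residues indexed by $S$ vanish exactly on $\mathcal N_{D-\sum_Sp_i}$. So (S2) gives $H^*(\tilde{\mathcal N}_D)=R_d$.

The space $\tilde{\mathcal N}_D$ is the moduli space of strongly parabolic Higgs bundles for small weights. It is a finite quotient of a smooth semiprojective variety, so its cohomology is pure [HRV2, Corollary 1.3.2]. In the Leray spectral sequence of an algebraic torus bundle over it, $E_2^{a,b}$ is pure of weight $a+2b$. Hence only $d_2$ can be nonzero.

*Step 2: one value of $\lambda$.* Choose small generic rational weights. Non-abelian Hodge theory on the corresponding orbifold curve [Si, NS] identifies $\tilde{\mathcal N}_D$ topologically with $X(\lambda^0)$, for a generic tuple $\lambda^0$ of roots of unity. (Both are empty if $h=0$ and $d\le2$.)

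The flat connection lives on the same smooth orbifold bundle as the Higgs field. So the universal $\bar G$-bundles and the $L_i$ correspond. The universal orbifold bundle differs from $\mathbb E$ by modifications along the $\ell_i$. Hence the Künneth components of its $c_2(\mathrm{ad})$ are, up to scalars, $\beta$, the $\psi_j$, and a class $\alpha'=\alpha+\sum c_iy_i$.

On $X(\lambda^0)$ these components have Hodge type $(2,2)$, by Shende's argument [Sh]: they are pulled back from $H^4(B\bar G)$ along the algebraic evaluation map $X(\lambda^0)\times B_\bullet\pi_1^{\rm orb}\to B\bar G$. The $y_i$ have type $(1,1)$.

So the cohomology is Hodge–Tate, and $W_{2j}$ is spanned by the monomials of $q$-degree at most $j$ in $\alpha',\beta,\psi,y$. Replacing $\alpha'$ by $\alpha$ does not change this span. This proves the proposition for $\lambda^0$.

*Step 3: varying $\lambda$.* Any two generic points are joined by a chain of generic points in which one coordinate changes at a time. So it suffices to vary $\lambda_d$.

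Normalize $\ell_d=\mathbb Ce_1$, with stabilizer $B\subset\bar G$. Write the product of the other factors as $\mu=\mu_J(z_J)\cdots\mu_1(z_1)$, where each $z_j$ is a pair $(x,x')$ or a pair $(M,\ell)$. Let

$$\mathcal W=\{z:\mu(z)e_1\in\mathbb Ce_1\},$$

and let $f:\mathcal W\to\mathbb C^*$ be the eigenvalue. Then $X(\lambda)=[f^{-1}(-\lambda_d^{-1})/B]$. By (T), $f$ is smooth over $U=\mathbb C^*\setminus\{\pm\prod_{i<d}\lambda_i^{\pm1}\}$.

We claim that $Rf_!\mathbb Q$ is locally constant on $U$. Put $v_0=e_1$ and $v_j=\mu_j(z_j)v_{j-1}$.

First consider the stratum where $v_{j-1}\notin\mathbb Ce_1$ but $v_j,\dots,v_J\in\mathbb Ce_1$. Let $c\in\mathbb C^*$ act by conjugating $z_j$ by the matrix that fixes $v_{j-1}$ and multiplies $e_1$ by $c$. This action multiplies $f$ by $c$. So $f$ is a trivial fibration on this stratum.

On the remaining stratum, every $\mu_j(z_j)$ preserves $\mathbb Ce_1$, with some eigenvalue $f_j$. There $Rf_!\mathbb Q$ is the multiplicative convolution of the complexes $Rf_{j!}\mathbb Q$.

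- For a pair $(M_i,\ell_i)$, the complex is supported on $\{\lambda_i^{\pm1}\}$.
- For a pair $(x,x')$, it is locally constant away from $\pm1$. To see this, lift $x,x'$ to $G$, which only adds direct summands. By Fricke's trace identity, the fibre over $c\ne\pm1$ is a principal $B$-bundle over the surface $a_1^2+a_2^2+a_3^2-a_1a_2a_3-2=c+c^{-1}$. These surfaces have smooth projective closures with a fixed triangle at infinity, so they form a locally trivial family.

If two complexes on $\mathbb C^*$ are locally constant away from finite sets $S_1$ and $S_2$, their convolution is locally constant away from $S_1S_2$. Indeed, for $c\notin S_1S_2$ the points of $S_1\cup cS_2^{-1}$ do not collide. This proves the claim.

By Poincaré duality, restriction from the preimage of a small disc in $U$ to any of its fibres is an isomorphism on cohomology. The same then holds $B$-equivariantly, and for the Leray spectral sequences of the torus bundles.

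So the rings $H^*(X(\lambda))$ form a variation of mixed Hodge structure over the connected set $U$, in which the $y_i$ are flat. The weight filtration is flat and the Hodge numbers are constant. All the assertions therefore carry over from $\lambda^0$ to $\lambda$. ∎

## 5. Proof of Theorem B

### 5.1 Reduction to $SL_2$

The torus $(\mathbb C^*)^{g+1}$ acts freely on the representation variety by scaling the $B_i$ and $X_j$. Let $\bar{\mathcal R}$ be the quotient, and let $\mathcal R_1$ be the locus where these $g+1$ matrices have determinant one. Thus $\bar{\mathcal R}=\mathcal R_1/\{\pm1\}^{g+1}$.

Using the centre of $GL_2$ to normalize $\det B_1=1$, we get

$$\mathcal M_{2,w}^\tau=\big(\mathcal R_1/G\times(\mathbb C^*)^g\big)/\{\pm1\}^{g+1}.$$

The finite group acts on the torus by translations. Therefore

$$H^*(\mathcal M^\tau_{2,w})=H^*((\mathbb C^*)^g)\otimes H^*_{\bar G}(\bar{\mathcal R}),$$

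and we must show that the second factor is Hodge–Tate with series $\bar P$.

Let $\mathsf J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and write $B_i=b_i\mathsf J$. Then $b_i$ is traceless and invertible, and $A_iB_iA_i^T=B_i$ becomes $A_ib_i=w_ib_iA_i$. In the non-dividing case write $X_j=x_j\mathsf J$, so that $X_j(X_j^T)^{-1}=-x_j^2/\det x_j$. Divide $A_i$ by $\sqrt{-1}$ whenever $w_i=-1$.

Now $\bar{\mathcal R}$ is a fibre of the multiplication map to $G$ on a product of factors of four kinds. The group $\bar G$ acts on each by conjugation.

| Factor | Map to $G$ |
|---|---|
| $Z_+=\{(A,[b]):A\in G,\ Ab=bA\}$ | $A$ |
| $Z_-=\{(A,[b]):A\in G,\ Ab=-bA\}$ | $A$ |
| $Z_\times=\bar G$ | $-x^2/\det x$ |
| $\bar G^2$ | $[x,x']$ |

Since $k$ is odd, the fibre lies over $1$ or $-1$. The automorphism $A\mapsto-A$ of $Z_-$ exchanges these two cases, so we take it to lie over $-1$.

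Let $h$ be the number of factors $\bar G^2$, and let $m$ be the total number of factors $Z_+$ and $Z_\times$. Put $d=m+k$. Then $2h+d=g+1$, so $N=g-2$ in §3. Case (i) of the theorem is $m\ge1$, and case (ii) is $m=0$.

On $Z_-$, the matrix $A$ is conjugate to $A_0=\operatorname{diag}(\sqrt{-1},-\sqrt{-1})$, and $b$ exchanges its eigenlines. So $Z_-$ is the $\mathbb C^*$-bundle of $L^{\otimes2}$ over the class of $A_0$, where $L=\operatorname{Hom}(\ell,\mathbb C^2/\ell)$ for the $\sqrt{-1}$-eigenline $\ell$. It is homogeneous under $\bar G$, with stabilizer of order two.

Let $Y$ be the quotient stack obtained by replacing each factor $Z_+$ or $Z_\times$ by $\mathcal U$. Let $\partial Y\subset Y$ be the locus where at least one of these $m$ unipotent matrices equals $1$. If $m=0$, then $Y=[\bar{\mathcal R}/\bar G]$ and $\partial Y=\emptyset$.

### 5.2 The factors $Z_+$ and $Z_\times$

**Lemma 5.** *If $m\ge1$, there is an exact sequence of mixed Hodge structures*

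$$0\to H^*(G^{g-1})\to H_{\bar G}^*(\bar{\mathcal R})\to H^{*-m}(Y,\partial Y)(-m)^{\oplus2^{r-k}}\to0 .$$

*Proof. The direct images.* Over $G\setminus\{\pm1\}$, the map $f:Z_+\to G$ is the inclusion of the complement of the smooth divisors $\pm\mathcal U^\circ$, where $\mathcal U^\circ=\mathcal U\setminus\{1\}$.

The preimage of a small ball around $\pm1$ is a disc bundle over the space of classes $[b]$. That space has the homotopy type of $\mathbb{RP}^2$, so it is rationally acyclic. Hence

$$\mathcal Q:=\operatorname{Cone}(\mathbb Q_G\to Rf_*\mathbb Q)=\bigoplus_\pm j_!\mathbb Q_{\pm\mathcal U^\circ}(-1)[-1],$$

where $j_!$ is extension by zero.

For $Z_\times$ the same formula holds with only the sign $+$. Indeed, its map to $G$ is an isomorphism over $\{\operatorname{tr}A\ne2\}$, with inverse $A\mapsto[1-A]$. Over $G\setminus\{-1\}$ it is identified with $Z_+$ by taking $b$ to be the traceless part of $x$.

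*Base change.* Define $W$ like $\bar{\mathcal R}$, but with the $m$ factors $Z_+,Z_\times$ replaced by $G$. Then $\bar{\mathcal R}\to W$ is the pullback of $\prod f_i$ along the projection $(M_1,\dots,M_m):W\to G^m$. Direct image commutes with this pullback, by smooth base change in each of the following two cases.

- Suppose all $M_i$ lie in $\pm\mathcal U$. The tuple has no common eigenline, because $k$ is odd. By (T), the map $W\to[G/\bar G]^m$ is smooth at this point.
- Suppose some $M_i\notin\pm\mathcal U$. Then $f_i$ is an isomorphism near $M_i$. The projection $W\to G^{m-1}$ omitting $M_i$ is smooth, since the equation can be solved for $M_i$.

*The long exact sequence.* The cone of the map from $\mathbb Q_W$ to the direct image of $\mathbb Q_{\bar{\mathcal R}}$ is therefore filtered. Its graded pieces are the pullbacks of $\boxtimes_{i\in S}\mathcal Q_i$, for $\emptyset\neq S\subset\{1,\dots,m\}$.

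If $S$ is a proper subset, then $W\to G^S$ is a trivial fibration. That piece has no cohomology, since $H^*(\mathcal U,\{1\})=0$. So it has no equivariant cohomology either.

The full set $S$ gives $2^{r-k}$ summands, one for each choice of signs. Absorbing the signs into a factor $Z_-$ identifies the cohomology of each with $H^{*-m}(Y,\partial Y)(-m)$.

It remains to identify $H^*_{\bar G}(W)$ and to show that it injects into $H^*_{\bar G}(\bar{\mathcal R})$.

*Injectivity.* Fix the coordinate in the last factor $Z_-$ at a point over $A_0$. This gives slices

$$\mathcal R'\to W'\cong G^{m-1}\times\bar G^{2h}\times Z_-^{k-1}.$$

The residual group of order two acts trivially on $H^*(W')$, because its action on this product extends to the connected group $\bar G$. So $H^*_{\bar G}(W)=H^*(W')\cong H^*(G^{g-1})$. This is an exterior algebra, so it suffices to show that its top class is nonzero on $\mathcal R'$.

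The $g$ remaining three-dimensional factors have compact forms $K_1,\dots,K_g$. These are $(S^2\times S^1)/\mathbb Z_2$ for $Z_+$, $SO(3)/\mathbb Z_2$ for $Z_-$, and $SO(3)$ for each copy of $\bar G$. All are rational homology 3-spheres. Let $\omega_j$ generate $H^3(K_j)$.

For $j\le m$, the map $K_j\to SU(2)$ is generically bijective, so it has degree $\pm1$. Let $\mu:\prod K_j\to SU(2)$ be the product map, and let $\omega$ generate $H^3(SU(2))$. Then $\omega_1$ has nonzero coefficient in $\mu^*\omega$, so

$$\mu^*\omega\cdot\omega_2\cdots\omega_g\ne0.$$

The class $\mu^*\omega$ vanishes on the complement of any fibre of $\mu$. Hence $\omega_2\cdots\omega_g$ is nonzero on every fibre. One such fibre is $\mathcal R'\cap\prod K_j$, and on it the top class of $W'$ restricts to a nonzero multiple of $\omega_2\cdots\omega_g$. ∎

### 5.3 A complex computing $H^*(Y,\partial Y)$

Let $X$ be obtained from $Y$ by replacing each $Z_-$ by the class of $A_0$. So $Y\to X$ is a $(\mathbb C^*)^k$-bundle. In the notation of (S2), $\tilde X=X(\lambda)$, where $\lambda$ has $m$ entries $1$ followed by $k$ entries $\sqrt{-1}$. This $\lambda$ is generic because $k$ is odd.

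We claim that for $S\subset\{1,\dots,m\}$,

$$\mathrm{Gr}^WH^*(X_S)=\bigoplus_{S'\subset\{m+1,\dots,d\}}y_{S'}H_{d-|S|-|S'|},\tag{6}$$

and that the restriction maps are the quotient maps.

The classes $y_{m+1},\dots,y_d$ and $\beta=y_d^2$ lie in the summand $S=\emptyset$ of (S2). So do $\alpha$ and the $\psi_j$. Indeed, in degrees at most three the other summands contribute only $H^0(X_{\{i\}})(-1)$ and $H^1(X_{\{i\}})(-1)$. The first has weight two, whereas $\alpha$ has weight four. The second vanishes, by (S2) and Proposition 4 with $d-1$ punctures.

Let $R'$ be the subring generated by these classes. By (S2), $y_SR'$ lies in the summand indexed by $S$. Since $R_d=\bigoplus_Sy_SR'$, it equals that summand. This proves the claim.

Next, $H^*(Y,\partial Y)$ is the hypercohomology on $X$ of

$$\bigotimes_{i\le m}\big[\mathbb Q\to\mathbb Q_{X_{\{i\}}}\big]\ \otimes\ \bigotimes_{i>m}\operatorname{Cone}\big(y_i:\mathbb Q(-1)[-2]\to\mathbb Q\big).$$

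Each factor has a two-step filtration. Together they give a spectral sequence of mixed Hodge structures. Its first page is a complex $\mathcal K$ built from the groups (6). In particular, $H^*(Y,\partial Y)$ is Hodge–Tate.

Now replace the first $m$ factors by the cones of $y_i$ on $R\pi_*\mathbb Q$. The result is the Leray spectral sequence of $\hat X(\lambda)\to X(\lambda)$, with its pages renumbered. By (S1), our spectral sequence is a shifted direct summand of it. By Proposition 4, only the first differential can be nonzero. Hence

$$P(Y,\partial Y)=P(H(\mathcal K)).$$

### 5.4 The computation

For $i>m$, let $\theta_i$ be the Koszul generator, of bidegree $qt$ and with differential $y_i$. By (6), in direction $i$ the complex $\mathcal K$ splits into two arrows:

$$\theta_iH_e\xrightarrow{\ \mathsf s\ }y_iH_{e-1},\qquad\theta_iy_iH_{e-1}\xrightarrow{\ \mathsf b\ }H_e .$$

In each direction $i\le m$, the arrow is $\mathsf s:H_e\to H_{e-1}$. So $\mathcal K$ is a direct sum of $2^k$ cubes. The following operators record the shifts of bidegree and of index.

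| Direction | Operator |
|---|---|
| $i\le m$ | $1+t\sigma$ |
| $i>m$, arrow $\mathsf s$ | $qt(1+t\sigma)$ |
| $i>m$, arrow $\mathsf b$ | $1+q^2t^3\sigma$ |

The last two operators add up to $(1+qt)(1+u\sigma)$.

Suppose a cube has a direction with arrow $\mathsf s$. Since $\mathsf s$ is surjective, the cube is quasi-isomorphic to its kernel in that direction. Both $\mathsf s$ and $\mathsf b$ vanish on $\ker\mathsf s$, so this kernel has zero differential. To obtain its series, multiply the operators of the cube, remove one factor $1+t\sigma$, and apply the result to $\kappa_d$.

For every $m\ge0$, Lemma 2 and (5) give

$$(qt)^m(1+t\sigma)^{m-1}(1+qt)^k(1+u\sigma)^k\,\kappa_d=V_{g,k}.\tag{7}$$

Here a rational function of $\sigma$ is evaluated at the eigenvalues (5). To verify (7), note that $1+u\sigma$ kills $\bar\phi_d$. The terms $\phi_d$ and $\chi_d$ contribute respectively

$$qt\,u^{g-2}\,\frac{2^{k-1}(1+qt)^g}{1-q}\qquad\text{and}\qquad-qt\,u^{g-2}\,\frac{(1+qt)^k(1+q)^{k-1}(1+q^2t)^{g-k}}{1-q}.$$

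**Case (i).** If $m\ge1$, every cube has an arrow $\mathsf s$. So (7) says that $(qt)^mP(Y,\partial Y)=V_{g,k}$. Since $P(G)=1+q^2t^3$, Lemma 5 gives the formula and the Hodge–Tate property.

**Case (ii).** If $m=0$, then $d=k=r$, and exactly one cube has only arrows $\mathsf b$. A Koszul complex on $r$ copies of one operator is the Koszul complex on one copy, tensored with an exterior algebra on $r-1$ generators. So this cube contributes $(1+q^2t^3\sigma)^{r-1}\mathcal B_r$. Correcting (7) for this cube gives

$$\bar P=V_{g,r}+(1+q^2t^3\sigma)^{r-1}\Big(\mathcal B_r-\frac{1+q^2t^3\sigma}{1+t\sigma}\,\kappa_r\Big).$$

The fraction acts on $\phi$, $\bar\phi$ and $\chi$ by $qt$, $-qt$ and $q^2t(1+t)/(1+q^2t)$. By Lemma 3, the terms in $\phi$ and $\bar\phi$ cancel. The term in $\chi$ is

$$(1+t)^{r-1}\,\frac{t(1-q^2)}{1+q^2t}\,\chi_r=-q^{g+r-3}t^{2g-3}(1+t)^{r-1}(1+q^2t)^{g-r}.$$

Applying $(1+q^2t^3\sigma)^{r-1}$ to the sum in Lemma 3 gives the double sum in the theorem. ∎

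## 6. Proof of Corollary C

Suppose a recurrence exists. Applying a $\mathbb Q(q,t)$-linear functional and clearing denominators gives a nonzero recurrence over $\mathbb Q[q,t]$. Divide its coefficients by their common power of $q-1$ and set $q=1$. Then do the same for $t$. This gives a nonzero recurrence over $\mathbb Q$ for the total Betti numbers.

For $r=1$ and $g=2h$, we have $V_{g,1}(1,1)=(g-1)2^{g-1}$. So Theorem B(ii) gives

$$\bar P(1,1)=(g-2)2^{g-1}+\sum_j\binom{2h}j|3h-1-2j|=(g-2)2^g+2\varepsilon_h,$$

where $\varepsilon_h=\sum_j\binom{2h}j\max(0,h+1-2j)$. The total Betti number is $2^g\bar P(1,1)$. Hence $\sum_h\varepsilon_hx^h$ would be a rational function, and so would $\sum_a\varepsilon_{2a}x^a$.

Now

$$\varepsilon_{2a}=\sum_{l\ge0}(2l+1)\binom{4a}{a-l},\qquad \binom{4a}{a-l}\le3^{-l}\binom{4a}a .$$

Therefore $\binom{4a}a\le\varepsilon_{2a}\le3\binom{4a}a$. By Stirling's formula, $\varepsilon_{2a}$ lies between two positive constant multiples of $a^{-1/2}(256/27)^a$.

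So as $x\uparrow27/256$, the series $\sum_a\varepsilon_{2a}x^a$ lies between two positive constant multiples of $(1-256x/27)^{-1/2}$. No rational function has this growth. ∎
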